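\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\oDD}{\overline{\mathrm{DD}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\per}{\operatorname{per}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{Two-Dimensional Patterns with Distinct Differences -- Skew Windows, Sharper Bounds, and Honeycomb Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distinct difference configuration is a set of dots in a grid in which no non-zero vector difference is repeated. Blackburn, Etzion, Martin and Paterson bounded the number of dots in such a configuration of diameter $r$, in the square and hexagonal grids and under the Manhattan, hexagonal and Euclidean metrics. Each of their four bounds has the form $\sqrt s+\frac32s^{1/3}+O(s^{1/6})$, where $s$ is, to leading order, the size of a largest anticode of diameter $r$.

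We improve all four bounds. The coefficient $\frac32$ is replaced by $1.3629$ for Manhattan distance, by $1.3104$ for hexagonal distance, and by $1.3424$ for Euclidean distance in either grid. The proofs count dots through asymmetric windows, which can be turned independently at each edge of an anticode. We also prove that a honeycomb array has at most $95$ dots; the previous bound was $1287$.
\end{abstract}

\section{Introduction}

A set of integers in which no non-zero difference occurs twice is called a \emph{Golomb ruler} or a \emph{Sidon set}. The argument of Erd\H{o}s and Tur\'an~\cite{ET}, in the form given by Lindstr\"om~\cite{Lin69}, shows that a ruler inside $\{1,\dots,n\}$ has at most $\sqrt n+n^{1/4}+1$ marks. The coefficient of $n^{1/4}$ was first lowered by Balogh, F\"uredi and Roy~\cite{BFR}, and then in~\cite{OB,CHO}. Recently Hou and Zhao~\cite{HZ} reached $0.9435$, and Carter, O'Bryant and Tao~\cite{COT} reached $0.94304$.

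The planar analogue of a ruler is a \emph{distinct difference configuration} (DDC). Costas arrays~\cite{GT} and Sidon sets in boxes~\cite{Lin72,Cil} are examples in which the dots are confined to a rectangle. Motivated by key predistribution in sensor networks, Blackburn, Etzion, Martin and Paterson~\cite{BEMP} instead required any two dots to be at distance at most $r$. In each of four models they proved that the number $m$ of dots satisfies
\begin{equation}\label{eq:old}
m\le \sqrt s+\tfrac32\,s^{1/3}+O(s^{1/6}).
\end{equation}
Here $s=r^2/2$ for Manhattan distance, $s=3r^2/4$ for hexagonal distance, and $s=\pi r^2/4$ or $s=\pi r^2/(2\sqrt3)$ for Euclidean distance in the square or hexagonal grid respectively. The term $\sqrt s$ is asymptotically attained for Manhattan distance~\cite{BEMP} and, by work of Etzion~\cite{Et09,Et11}, for hexagonal distance. In these two models, then, any improvement must come in the second term. Etzion also raised the Euclidean lower bound in the square grid to about $0.854r$. We know of no earlier improvement to~\eqref{eq:old}.

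We lower the second term in all four models, proving that
\begin{equation}\label{eq:new}
m\le \sqrt s+\bigl(\tfrac32\,\kappa^{1/3}+o(1)\bigr)s^{1/3}
\end{equation}
with $\kappa=3/4$ for Manhattan distance, $\kappa=2/3$ for hexagonal distance, and $\kappa=0.7167$ for Euclidean distance. The bound~\eqref{eq:old} corresponds to $\kappa=1$.

A \emph{honeycomb array}~\cite{GT} is a hexagonal version of a Costas array. It was deduced in~\cite{BEMP} that there are only finitely many, and a numerical computation there excluded arrays with $1289$ or more dots. Blackburn, Panoui, Paterson and Stinson~\cite{BPPS} showed that the number of dots is odd, and conjectured that the twelve known arrays, the largest of which has $45$ dots, are the only ones; see also~\cite{Dra}. We show that a honeycomb array has at most $95$ dots.

Several of our tools come from earlier work. Counting differences inside a moving window is the method of~\cite{ET}, brought to this problem in~\cite{BEMP}. Weighted and vector-valued windows, paired with a majorant near the ends of an interval, are used in one dimension in~\cite{HZ,COT}. Treating a boundary through a one-sided factorization of a kernel is the classical idea of Wiener and Hopf. The ramp $2(1-t)$, which occurs below as a marginal, corresponds in one dimension to the coefficient $2\sqrt2/3=0.9428\ldots$. We believe that this ramp, and products of such kernels, have been noticed in informal discussion of the one-dimensional problem, and we claim no credit for either. What we add is a reduction of the planar problem to one marginal for each edge of a polygon, together with three windows that are not products. For comparison, the product of two ramps would give only $\kappa=64/81$ for Manhattan distance.

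The paper proceeds as follows. Section~\ref{sec:grids} fixes notation and encloses a DDC in a polygon. Section~\ref{sec:windows} introduces windows and computes the contribution of the boundary of that polygon. Section~\ref{sec:upper} proves~\eqref{eq:new}. Section~\ref{sec:honey}, which does not depend on Sections~\ref{sec:windows} and~\ref{sec:upper}, deals with honeycomb arrays.

\section{Grids, Widths, and DDCs}\label{sec:grids}

\subsection{The two grids}

A \emph{grid} is a lattice $\Gamma\subset\R^2$, and $\Delta$ denotes the area of its fundamental cell. The \emph{square grid} is $\Z^2$, with $\Delta=1$. The \emph{hexagonal grid} is generated by unit vectors $e_1,e_2,e_3$ with $e_1+e_2+e_3=0$, and has $\Delta=\sqrt3/2$. The \emph{hexagonal distance} between two of its points is the least number of steps $\pm e_i$ that join them.

Let $u_i$ be $e_i$ rotated anticlockwise through a right angle, and put $x_i(p)=\frac2{\sqrt3}\langle p,u_i\rangle$. The \emph{rows} of the hexagonal grid parallel to $e_i$ are the sets on which $x_i$ takes a fixed integer value, and a step changes each $x_i$ by at most $1$. We have $x_1+x_2+x_3=0$, and for all $p\in\R^2$
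\begin{equation}\label{eq:power}
\sum_i x_i(p)^2=2|p|^2,\qquad \sum_i x_i(p)^4=2|p|^4 .
\end{equation}

\subsection{Configurations and their widths}

\begin{definition}
A finite set $A\subset\Gamma$ is a \emph{DDC} if the vectors $p-q$, for $p,q\in A$ with $p\ne q$, are all different. A DDC with $m$ dots and diameter at most $r$ is called a $\oDD(m,r)$ in the square grid with Manhattan distance, and a $\oDD^*(m,r)$ in the hexagonal grid with hexagonal distance. With Euclidean distance it is called a $\DD(m,r)$ in the square grid and a $\DD^*(m,r)$ in the hexagonal grid.
\end{definition}

For even $N\ge4$, an \emph{$N$-star} is a set $U$ of $N$ equally spaced unit vectors. A set $S$ has \emph{$U$-width at most $W$} if $\langle p-q,u\rangle\le W$ for all $p,q\in S$ and $u\in U$. Put
\[
\gamma_N=\tfrac N4\tan\tfrac\pi N,
\]
so that $\gamma_4=1$, $\gamma_6=\sqrt3/2$ and $\gamma_N=\pi/4+O(N^{-2})$. We write $|P|$ and $\per P$ for the area and perimeter of $P$.

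\begin{lemma}\label{lem:enclose}
A non-empty finite set $S$ of $U$-width at most $W$ lies in a convex polygon $P$, possibly degenerate, whose edges are normal to vectors of $U$ and which satisfies
\[
|P|\le\gamma_NW^2,\quad \per P\le4\gamma_NW,\quad \operatorname{diam}P\le2W.
\]
\end{lemma}
\begin{IEEEproof}
Let $P$ be the intersection of the half-planes $\langle x,u\rangle\le\max_{p\in S}\langle p,u\rangle$ for $u\in U$. Then $\frac12(P-P)$ lies in a regular $N$-gon $Q$ of inradius $W/2$, which has area $\gamma_NW^2$, perimeter $4\gamma_NW$ and diameter at most $2W$. The set $\frac12(P-P)$ has the same perimeter and diameter as $P$, and by the Brunn--Minkowski inequality its area is at least $|P|$. All three quantities are monotone under inclusion of convex sets.
\end{IEEEproof}

\section{Windows and Polygons}\label{sec:windows}

\subsection{Windows and profiles}

\begin{definition}
A \emph{window} is a bounded, measurable, compactly supported function $\Phi:\R^2\to\R^j$ whose \emph{kernel}
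\[
K(d)=\int\langle\Phi(z+d),\Phi(z)\rangle\,dz
\]
is non-negative and Lipschitz, with $\int K=1$.
\end{definition}

The Lipschitz condition is automatic when $\Phi$ has bounded variation, as all our examples do. For compactly supported finite signed measures, which include integrable functions of compact support, put
\[
E(\mu,\nu)=\iint K(x-y)\,d\mu(x)\,d\nu(y)=\int\langle\Phi*\mu,\Phi*\nu\rangle
\]
and $E(\mu)=E(\mu,\mu)$. The second expression gives
\begin{equation}\label{eq:CS}
E(\mu,\nu)^2\le E(\mu)E(\nu).
\end{equation}

On the real line, let $H$ be the indicator function of $[0,\infty)$, and write $(f\star g)(t)=\int f(y)g(t+y)\,dy$.

\begin{definition}\label{def:profile}
A \emph{profile} is a pair $(f,w)$ of bounded measurable functions on $\R$ with the following properties.
\begin{enumerate}
\item $f$ is a probability density supported on $[0,1]$, and its Fourier transform has no real zero.
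\item $w(t)=0$ for $t<0$, and $w(t)=1$ for all large $t$.
\item $(f\star w)(t)\ge1$ for all $t\ge0$.
\item The \emph{cost} $b=\int tf(t)\,dt+\int(w^2-H)$ is positive.
\end{enumerate}
A kernel $K$ \emph{has this profile in the direction} $u$ if its marginal $t\mapsto\int K(tu+yu^\perp)\,dy$ equals $f\star f$.
\end{definition}

The marginal of $K$ is the autocorrelation of the marginal of $\Phi$. It is therefore unchanged when $\Phi$ is translated, or replaced by $\Phi(-z)$. In particular, $K$ has the same profile in the directions $u$ and $-u$. This is the source of our gain: if $f$ is concentrated near $0$, its small mean can be used at both of two opposite edges.

\subsection{The cost of a boundary}

We use Wiener's theorem~\cite{Wie}: if the Fourier transform of $f\in L^1(\R)$ has no real zero, then the finite linear combinations of translates of $f$ are dense in $L^1(\R)$.

\begin{lemma}\label{lem:halfline}
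Let $(f,w)$ be a profile of cost $b$, let $k=f\star f$, and let $\varepsilon>0$. There is a bounded measurable function $\rho$, equal to $H$ outside a bounded interval, such that $k*\rho\ge1$ on $[0,\infty)$ and
\[
\int\bigl(\rho\cdot(k*\rho)-H\bigr)\le b+\varepsilon .
\]
\end{lemma}
\begin{IEEEproof}
The function $q=w-f*H$ is bounded and compactly supported. Let $0<\eta<1$. Choose a bounded, compactly supported probability density $\chi$ such that $q*\chi-q$ has norm at most $\eta/2$ in both $L^1$ and $L^2$. By Wiener's theorem there is a finite real combination $\nu$ of point masses with
\[
\|f*\nu-q\|_1\le\frac{\eta}{2\max(1,\|\chi\|_2)} .
\]
Put $\sigma=\nu*\chi$ and $e=f*\sigma-q$. Both are bounded and compactly supported. Since $e=(f*\nu-q)*\chi+(q*\chi-q)$, we have $\|e\|_1\le\eta$ and $\|e\|_2\le\eta$.

Define
\[
\zeta(t)=\|f\|_\infty\int_{t-1}^{t+2}|e|,\qquad \rho=H+\sigma+\zeta .
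\]
If $|t'-t|\le1$ then $\zeta(t')\ge|(f\star e)(t)|$. As $k$ is a probability density on $[-1,1]$, it follows that $k*\zeta\ge|f\star e|$. Let $g=f*\rho=w+e+f*\zeta$. On $[0,\infty)$ we obtain
\[
k*\rho=f\star g=f\star w+f\star e+k*\zeta\ge1 .
\]
Moreover $\|\zeta\|_1\le3\|f\|_\infty\eta$. Hence $g-w$ has norm $O(\eta)$ in both $L^1$ and $L^2$, and $\int(g^2-w^2)=O(\eta)$. The implied constants depend only on the profile.

Take $T$ so large that $\rho$ and $g$ equal $1$ on $[T,\infty)$. The function $f*(\rho\mathbf 1_{(-\infty,T]})$ equals $g$ on $(-\infty,T]$, and equals $\int_y^\infty f$ at $T+y$ for $y>0$. By Fubini's theorem,
\begin{align*}
\int_{-\infty}^T\rho\cdot(f\star g)&=\int g\cdot\bigl(f*(\rho\mathbf 1_{(-\infty,T]})\bigr)\\
&=\int_{-\infty}^Tg^2+\int tf(t)\,dt .
\end{align*}
Subtracting $T$ and letting $T\to\infty$ shows that the integral in the lemma is $b+O(\eta)$. It remains to take $\eta$ small.
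\end{IEEEproof}

\begin{lemma}\label{lem:polygon}
Fix a kernel $K$, a profile of cost $b$, and $\varepsilon>0$. There is a constant $C$ with the following property. Suppose that $K$ has this profile in every direction of an $N$-star $U$, that $L\ge C$, and that $S$ is a non-empty finite set of $U$-width at most $L$. Then there is a bounded, compactly supported function $F$ with $K*F\ge1$ on $S$ and
\[
E(F)\le\gamma_NL^2+4\gamma_N(b+\varepsilon)L+CN .
\]
\end{lemma}
\begin{IEEEproof}
Take $P\supset S$ from Lemma~\ref{lem:enclose}, and $k$ and $\rho$ from Lemma~\ref{lem:halfline}. Choose $M\ge1$ so that $K(d)=0$ for $|d|>M$ and $\rho=H$ outside $[-M,M]$. Implied constants in this proof depend only on $K$ and $\rho$.

Suppose first that the inradius of $P$ is less than $L/10$. The area of a convex set is at most its inradius times its perimeter, so $|P|\le0.4\gamma_NL^2$. Let $F$ be the indicator function of the $M$-neighbourhood of $P$. Then $K*F=1$ on $P$, and $E(F)\le|P|+M\per P+\pi M^2$. This is at most $\gamma_NL^2$ when $L$ is large.

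Now suppose that $P$ contains a disc of radius $L/10$, with centre $c$. Call a point $p$ of an edge \emph{good} if it is at distance at least $120M$ from both ends of that edge. Let $u$ be the inward unit normal at such a point. Since $\operatorname{diam}P\le2L$, the line from $c$ to either end of the edge meets the edge at an angle whose sine is at least $1/20$. So $p$ is at distance at least $6M$ from both of these lines. The triangle spanned by $c$ and the edge lies in $P$, and hence $P$ coincides with a half-plane within distance $6M$ of $p$.

Let $t(x)$ be the signed distance from $x$ to the boundary of $P$, taken to be positive inside $P$. By the previous paragraph,
\begin{equation}\label{eq:flat}
t(y)=\langle y-p,u\rangle\quad\text{if $p$ is good and $|y-p|\le3M$.}
\end{equation}
Put $F_0(x)=\rho(t(x))$. Let $V$ be the set of points within $122M$ of a vertex of $P$, so that $|V|=O(N)$. We claim that
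\begin{equation}\label{eq:local}
(K*F_0)(x)=(k*\rho)(t(x))\quad\text{for $x\notin V$.}
\end{equation}
If $|t(x)|>2M$, both sides equal $H(t(x))$. Otherwise a boundary point nearest to $x$ is good. Then~\eqref{eq:flat} applies throughout the disc of radius $M$ about $x$, and~\eqref{eq:local} follows because the marginal of $K$ in the direction $u$ is $k$.

The function $\psi=\rho\cdot(k*\rho)-H$ is bounded and vanishes outside $[-2M,2M]$. By~\eqref{eq:local},
\[
E(F_0)=\int F_0\cdot(K*F_0)=|P|+\int\psi(t(x))\,dx+O(N).
\]
For each edge, consider the rectangle of points $p+yu$ with $p$ good and $|y|\le2M$. On this rectangle $t(p+yu)=y$, and $p$ is the unique nearest boundary point, so the rectangles are disjoint. Their bases have total length $\per P-O(N)$. Every other point $x$ with $|t(x)|\le2M$ lies in $V$. Therefore
\begin{align*}
E(F_0)&=|P|+\per P\int\psi+O(N)\\
&\le\gamma_NL^2+4\gamma_N(b+\varepsilon)L+O(N).
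\end{align*}

Finally, let $V'$ be the $M$-neighbourhood of $V$, and put $F=F_0+(1+\|\rho\|_\infty)\mathbf 1_{V'}$. Then $K*F\ge1$ on $V$, because $|K*F_0|\le\|\rho\|_\infty$. The same inequality holds on $P\setminus V$ by~\eqref{eq:local}. As $|V'|=O(N)$, we have $E(F)=E(F_0)+O(N)$.
\end{IEEEproof}

\section{Upper Bounds on the Number of Dots}\label{sec:upper}

We first turn Lemma~\ref{lem:polygon} into a bound that holds for any window, and then choose a window for each metric.

\subsection{A general bound}

\begin{theorem}\label{thm:general}
Fix a grid $\Gamma$, a kernel $K$ and a profile of cost $b$. Let $W\to\infty$, and let $U$ be an $N$-star, possibly depending on $W$, with $N\le W^{1/4}$. Suppose that $K$ has the given profile in every direction of $U$. Put
\[
s=\gamma_NW^2/\Delta,\qquad \kappa=4\gamma_NK(0)\,b^2 .
\]
Then the number $m$ of dots in any DDC in $\Gamma$ of $U$-width at most $W$ satisfies~\eqref{eq:new}.
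\end{theorem}
\begin{IEEEproof}
Let $A$ be the DDC. Fix $\varepsilon>0$, put $\beta=b+\varepsilon$, and define $\ell$ by
\[
\ell^3=\frac{\sqrt s\,K(0)\Delta W}{2\beta}.
\]
Thus $\ell$ has order $W^{2/3}$. Let $\mu$ be the sum of the unit masses at the points $p/\ell$ with $p\in A$. No non-zero difference is repeated and $K\ge0$, so
\[
E(\mu)\le mK(0)+\sum_{d\in\Gamma}K(d/\ell)=mK(0)+\frac{\ell^2}\Delta+O(\ell).
\]
The last step compares a Riemann sum of a Lipschitz function with its integral.

Apply Lemma~\ref{lem:polygon} to $A/\ell$, with $L=W/\ell$. The resulting function $F$ satisfies $E(\mu,F)\ge m$, so $m^2\le E(\mu)E(F)$ by~\eqref{eq:CS}. Since $N/L^2=O(W^{-5/12})$, this gives
\begin{multline}\label{eq:key}
m^2\le s\Bigl(1+\frac{mK(0)\Delta}{\ell^2}+O(W^{-2/3})\Bigr)\\
\times\Bigl(1+\frac{4\beta\ell}W+O(W^{-5/12})\Bigr).
\end{multline}
In particular $m^2=O(W^2+mW^{2/3})$, so $m=O(W)$. Substituting this in~\eqref{eq:key} gives $m\le\sqrt s\,(1+O(W^{-1/3}))$. Substituting once more and taking square roots, we find that
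\[
m\le\sqrt s\,\bigl(1+\tfrac12(X+Y)+O(W^{-5/12})\bigr),
\]
where $X=\sqrt s\,K(0)\Delta/\ell^2$ and $Y=4\beta\ell/W$. Our choice of $\ell$ makes $Y=2X$, and so
\[
4X^3=XY^2=16\gamma_NK(0)\beta^2/\sqrt s .
\]
Hence $m\le\sqrt s+\frac32(4\gamma_NK(0)\beta^2)^{1/3}s^{1/3}+o(s^{1/3})$. The theorem follows because $\varepsilon$ is arbitrary.
\end{IEEEproof}

The next lemma verifies the first condition of Definition~\ref{def:profile} for the three densities we need.

\begin{lemma}\label{lem:zeros}
The Fourier transforms of the probability densities $2(1-t)$, $3(1-t)^2$ and $12t(1-t)^2$ on $[0,1]$ have no real zeros.
\end{lemma}
\begin{IEEEproof}
Each transform equals $1$ at the origin. For $z=i\xi$ with $\xi\neq0$ real, the integrals $\int_0^1f(t)e^{-zt}\,dt$ are respectively
\begin{gather*}
2z^{-2}\,(z-1+e^{-z}),\\
3z^{-3}\,(z^2-2z+2-2e^{-z}),\\
12z^{-4}\,\bigl(z^2-4z+6-(2z+6)e^{-z}\bigr).
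\end{gather*}
None of these vanishes, since $|e^{-z}|=1$ while $|z-1|^2=1+\xi^2$, $|z^2-2z+2|^2=4+\xi^4$ and $|z^2-4z+6|^2=|2z+6|^2+\xi^4$.
\end{IEEEproof}

\subsection{Manhattan and hexagonal distances}

\begin{theorem}\label{thm:lee}
Every $\oDD(m,r)$ satisfies
\[
m\le\tfrac1{\sqrt2}\,r+\bigl(\tfrac{3^{4/3}}4+o(1)\bigr)r^{2/3}.
\]
\end{theorem}
\begin{IEEEproof}
The dots have $U$-width at most $W=r/\sqrt2$, where $U$ consists of the four vectors $(\pm1,\pm1)/\sqrt2$. In orthonormal coordinates $(x,y)$ along two of these vectors, let
\[
\Phi(x,y)=6(1-x-y)\quad\text{if $x,y\ge0$ and $x+y\le1$,}
\]
and let $\Phi=0$ elsewhere. Both coordinate marginals of $\Phi$ equal $f(t)=3(1-t)^2$. So $\Phi$ is a window whose kernel has the profile $(f,H)$ in all four directions. The cost is $b=1/4$, and
\[
K(0)=\int\Phi^2=36\int_0^1t(1-t)^2\,dt=3 .
\]
Theorem~\ref{thm:general} applies with $s=r^2/2$ and $\kappa=3/4$.
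\end{IEEEproof}

The same window, aligned with the axes, shows that a DDC in an $n\times n$ array has at most $n+(3^{4/3}2^{-5/3}+o(1))n^{2/3}$ dots.

\begin{theorem}\label{thm:hex}
Every $\oDD^*(m,r)$ satisfies
\[
m\le\tfrac{\sqrt3}2\,r+\bigl(\tfrac3{2^{4/3}}+o(1)\bigr)r^{2/3}.
\]
\end{theorem}
\begin{IEEEproof}
The dots have $U$-width at most $W=\sqrt3\,r/2$, where $U=\{\pm u_1,\pm u_2,\pm u_3\}$. Let $\Phi$ be the uniform probability density on an equilateral triangle of height $1$ whose sides are parallel to $e_1,e_2,e_3$. The triangle has area $1/\sqrt3$, so $K(0)=\sqrt3$. The distance to any one of its sides has density $f(t)=2(1-t)$. Hence $K$ has the profile $(f,H)$, of cost $b=1/3$, in all six directions. Theorem~\ref{thm:general} applies with $s=3r^2/4$ and
\[
\kappa=4\cdot\tfrac{\sqrt3}2\cdot\sqrt3\cdot\tfrac19=\tfrac23 ,
\]
and this is the stated bound.
\end{IEEEproof}

\subsection{Euclidean distance}

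Here we need a skew marginal in every direction at once, and we obtain it from a vector-valued window.

\begin{lemma}\label{lem:disc}
There is a kernel with $K(0)=6/\pi$ whose marginal in every direction is $f\star f$, where $f(t)=12t(1-t)^2$ on $[0,1]$.
\end{lemma}
\begin{IEEEproof}
For $z=(z_1,z_2)$ with $|z|\le\frac12$, put
\[
\Phi(z)=\tfrac6\pi\sqrt{1-4|z|^2}\;(1,\,2z_1,\,2z_2),
\]
and let $\Phi=0$ elsewhere. Since $1+4\langle z,z'\rangle\ge0$ for $z,z'$ in this disc, $K$ is non-negative. It is invariant under rotations, and $\int K=|\int\Phi|^2=1$. Also
\[
K(0)=\frac{36}{\pi^2}\int_{|z|\le1/2}(1-16|z|^4)\,dz=\frac6\pi .
\]
Integrating $\Phi$ over $z_2$ gives $(g,h,0)$, where $g(x)=\frac32(1-4x^2)$ and $h(x)=2xg(x)$ for $|x|\le\frac12$. So the marginal of $K$ is $g\star g+h\star h$. As $g$ is even and $h$ is odd, $g\star h+h\star g=0$, and the marginal equals $(g-h)\star(g-h)$. Finally, $(g-h)(t-\frac12)=12t(1-t)^2$.
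\end{IEEEproof}

Taking $w=H$ would give this density the cost $2/5$. A different weight does better.

\begin{lemma}\label{lem:weight}
The density $f(t)=12t(1-t)^2$ belongs to a profile of cost $b<0.34561$.
\end{lemma}
\begin{IEEEproof}
Let $\tau=0.48$, and put
\begin{align*}
I_1&=\int_0^\tau f=6\tau^2-8\tau^3+3\tau^4=0.65691648,\\
I_2&=\int_0^\tau f^2=48\tau^3-144\tau^4+\tfrac{864}5\tau^5-96\tau^6+\tfrac{144}7\tau^7\\
&=1.0139411\ldots
\end{align*}
Let $c=I_1/I_2$. Define $w=cf$ on $[0,\tau]$, and $w=H$ elsewhere. The cost is
\[
b=\tfrac25+I_1^2/I_2-\tau=0.345605\ldots
\]

We must check that $f\star w\ge1$ on $[0,\infty)$. Let $h=1-cf$ on $[0,\tau]$, and note that $\int_0^\tau fh=0$. The function $f$ is unimodal, with $f(0)=0$ and $cf(\tau)=1.009\ldots>1$. So there is $\theta\in(0,\tau)$ such that $h\ge0$ on $[0,\theta]$ and $h\le0$ on $[\theta,\tau]$.

Fix $t\ge0$, and put $\lambda(y)=f(y-t)/f(y)$ for $0<y\le\tau$. This ratio is $0$ for $y<t$, and equals
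\[
\Bigl(1-\frac ty\Bigr)\Bigl(1+\frac t{1-y}\Bigr)^2
\]
for $y\ge t$, so it is non-decreasing in $y$. Hence
\[
1-(f\star w)(t)=\int_0^\tau\lambda fh\le\lambda(\theta)\int_0^\tau fh=0,
\]
which is what we needed.
\end{IEEEproof}

\begin{theorem}\label{thm:euclid}
For all sufficiently large $r$, every $\DD(m,r)$ satisfies
\[
m\le\tfrac{\sqrt\pi}2\,r+1.2386\,r^{2/3},
\]
and every $\DD^*(m,r)$ satisfies
\[
m\le\tfrac{\sqrt\pi}{\sqrt2\,3^{1/4}}\,r+1.2994\,r^{2/3}.
\]
\end{theorem}
\begin{IEEEproof}
Let $N$ be the largest even integer not exceeding $r^{1/4}$, and let $U$ be any $N$-star. The dots have $U$-width at most $r$, and $\gamma_N=\pi/4+O(r^{-1/2})$. Apply Theorem~\ref{thm:general} with the kernel of Lemma~\ref{lem:disc} and the profile of Lemma~\ref{lem:weight}. Then
\[
\sqrt s=\sqrt{\pi/(4\Delta)}\;r+O(r^{1/2}),
\]
and $\kappa=6b^2+o(1)$, where $6b^2<0.7167$. The coefficient of $r^{2/3}$ is therefore less than $\frac32(0.7167\,\pi/(4\Delta))^{1/3}$. This number is $1.2385\ldots$ when $\Delta=1$, and $1.2993\ldots$ when $\Delta=\sqrt3/2$.
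\end{IEEEproof}

\section{Honeycomb Arrays}\label{sec:honey}

A \emph{honeycomb array} with $m$ dots is a DDC in the hexagonal grid whose dots occupy $m$ consecutive rows in each of the three directions, one dot to a row. The bound in~\cite{BEMP} uses only the fact that such an array is a $\oDD^*(m,m-1)$. We use two further consequences of the definition. First, no difference is parallel to a row. Second, the variance of the squared distance from a dot to the centroid is determined by $m$. A bound on variance is converted to a bound on an $L^2$ norm by the parabolic test function of Hodges and Lehmann~\cite{HL}.

\begin{lemma}\label{lem:honey}
Suppose that there is a honeycomb array with $m$ dots. Then for every positive integer $a$,
\begin{multline}\label{eq:honey}
\frac{432}{25\pi^2}\le\Bigl(1-\frac2a+\frac{m+2}{2a^2}\Bigr)^2\\
\times\Bigl(1+\frac{20a^2-10}{m^2}+\frac{12a^4-20a^2+9}{m^4}\Bigr).
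\end{multline}
\end{lemma}
\begin{IEEEproof}
Translate the set $A$ of dots so that its centroid is the origin; its differences still lie in $\Gamma$. Let $Z$ be a uniformly random dot. Let $T=t_1e_1+t_2e_2+t_3e_3$, where the $t_i$ are uniform on $[-a/2,a/2]$ and independent of each other and of $Z$. Let $G$ be the density of $X=Z+T$. We bound $\int G^2$ from both sides.

\emph{The upper bound.} The coordinates $x_i(T)$ are, up to sign, the three differences $t_j-t_k$. It follows that $T$ has density
\[
\phi(p)=\frac{(a-\max_i|x_i(p)|)_+}{\Delta a^3}.
\]
Let $K$ be the density of $T-T'$, where $T'$ is an independent copy of $T$. The hexagon $\max_i|x_i|\le y$ has area $3\Delta y^2$, so
\[
\Delta K(0)=\Delta\int\phi^2=a^{-6}\int_0^a6y(a-y)^2\,dy=\frac1{2a^2}.
\]
Since $a$ is an integer, $\sum_{j\in\Z}\EE\,g(j-t_i)=\int g$ for every continuous $g$ of compact support. Applying this to both $t_1$ and $t_2$ gives $\Delta\sum_{d\in\Gamma}K(d)=1$. Applying it to $t_i$ alone gives
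\[
\Delta\sum_{j\in\Z}K(je_i)=\Delta\int K(ye_i)\,dy=\frac2{3a}.
\]
Indeed, the middle expression is the density of $x_i(T-T')$ at $0$, which is $\int a^{-4}(a-|y|)_+^2\,dy$.

The non-zero differences of $A$ are distinct, and they avoid the three lines $\R e_i$. The sum of $\Delta K$ over the grid points on the union of these lines is $2/a-2\Delta K(0)$. Hence
\begin{equation}\label{eq:Gupper}
\Delta m^2\int G^2=\Delta\sum_{p,q\in A}K(p-q)\le1-\frac2a+\frac{m+2}{2a^2}.
\end{equation}

\emph{The lower bound.} Each $x_i(Z)$ is uniform on $m$ values with spacing $1$ and mean $0$. Its second and fourth moments are therefore $(m^2-1)/12$ and $(m^2-1)(3m^2-7)/240$. By~\eqref{eq:power},
\[
\EE|Z|^2=\frac{m^2-1}8,\qquad \Var|Z|^2=\frac{(m^2-1)(m^2-9)}{320}.
\]
Each $x_i(T)$ has second moment $a^2/6$ and fourth moment $a^4/15$, so $\EE|T|^2=a^2/4$ and $\Var|T|^2=3a^4/80$. By symmetry, the covariance matrix of $T$ is $a^2/8$ times the identity.

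Since $\EE Z=\EE T=0$, the three terms of $|X|^2=|Z|^2+2\langle Z,T\rangle+|T|^2$ are uncorrelated. Thus $\sigma^2=\Var|X|^2$ is given by
\begin{equation}\label{eq:var}
320\sigma^2=(m^2-1)(m^2-9)+20a^2(m^2-1)+12a^4 .
\end{equation}
Put $\psi(p)=\bigl(5\sigma^2-(|p|^2-\EE|X|^2)^2\bigr)_+$. Then $\int G\psi\ge4\sigma^2$, and in polar coordinates
\[
\int\psi^2\le\pi\int_{\R}(5\sigma^2-y^2)_+^2\,dy=\frac{80\sqrt5}3\,\pi\sigma^5 .
\]
The Cauchy--Schwarz inequality now gives
\[
\int G^2\ge\frac3{5\sqrt5\,\pi\sigma}.
\]
Combining this with~\eqref{eq:Gupper}, squaring, and using~\eqref{eq:var}, we obtain~\eqref{eq:honey}.
\end{IEEEproof}

\begin{theorem}\label{thm:honey}
A honeycomb array has at most $95$ dots.
\end{theorem}
\begin{IEEEproof}
The left side of~\eqref{eq:honey} is $1.7508\ldots$. For each $m\ge97$ we choose $a$ so that the right side is less than $1.75$.

For $97\le m\le126$, take $a=14$. The right side becomes
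\[
\Bigl(\frac{m+338}{392}\Bigr)^2\Bigl(1+\frac{3910}{m^2}+\frac{457081}{m^4}\Bigr).
\]
This is a positive combination of integer powers of $m$, and so it is convex for $m>0$. Its values at $m=97$ and $m=126$ are $1.7495\ldots$ and $1.7486\ldots$. Hence it is less than $1.75$ throughout the range.

For $m\ge127$, take $a=\lceil m/7\rceil\ge19$. Then $7a-6\le m\le7a$, so $a/m\le19/127<0.15$. The first bracket in~\eqref{eq:honey} is positive and at most $1+3/(2a)+1/a^2<1.082$. The second is at most $1+20(0.15)^2+12(0.15)^4<1.457$. The right side is therefore less than $1.71$.

This shows that $m\le96$. The number of dots in a honeycomb array is odd~\cite[Theorem~1]{BPPS}, so $m\le95$.
\end{IEEEproof}

\section{Conclusion}

We have lowered the coefficient of $r^{2/3}$ in the upper bound for each of the four classes of DDC; Table~\ref{tab:summary} compares the old and new values. We have also reduced the classification of honeycomb arrays to those with at most $95$ dots.

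Our results do not change the exponent $2/3$, and we do not claim that the new coefficients are optimal. Nor do they close the gap between the leading terms of the upper and lower bounds for Euclidean distance, which remains open.

\begin{table}[h]
\caption{Coefficients in the upper bounds on the number of dots, rounded up}\label{tab:summary}
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{lccc}
\hline
& r & r^{2/3}\text{ in \cite{BEMP}} & r^{2/3}\text{ here}\\
\hline
\oDD(m,r) & 0.7072 & 1.1906 & 1.0817\\
\DD(m,r) & 0.8863 & 1.3840 & 1.2386\\
\oDD^*(m,r) & 0.8661 & 1.3629 & 1.1906\\
\DD^*(m,r) & 0.9524 & 1.4520 & 1.2994\\
\hline
\end{array}
\]
\end{table}

\end{document}
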